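\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{One Random Slicing Gives the Optimal Lower Bound\\ for Simplex Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshani and Cheng proved that a pointer-machine structure of size $S$, which reports the $k$ points in a query simplex in time $Q+O(k)$, must have $Q=\Omega((n^2/S)^{1-1/d})$ on some set of $n$ points in $\R^d$. We give a one-page proof from the definition of the model: cut the input into parallel slabs in a random direction, and query each slab once. The proof uses neither the Chazelle--Rosenberg framework nor an incidence construction, and it shows that every evenly spread point set is hard. The same slicing gives the tight bound $\Omega(n^{1-1/d})$ for linear space in the semigroup model, answering a question of Afshani and Cheng.
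\end{abstract}

\section{Introduction}

Fix $d\ge2$. In \emph{simplex range reporting}, we store a set $P$ of $n$ points in $\R^d$ so that the points in a query simplex can be listed quickly.

\paragraph{The model.}
We use the pointer machine model of \cite{AC,C90,CR}. A structure of size $S$ is a directed graph with $S$ nodes, one of which is the root. Each node has at most two outgoing pointers and stores a copy of at most one point of $P$. A query starts at the root and visits further nodes by following pointers out of nodes already visited. It must visit a copy of every point in the query simplex. Its time is the number of nodes visited, and all other computation is free.

\paragraph{Known results.}
Linear space and query time $O(n^{1-1/d}+k)$ are achievable, where $k$ is the output size \cite{M,Chan}. Chazelle and Rosenberg \cite{CR} showed that query time $O(n^\delta+k)$ requires space $\Omega(n^{d(1-\delta)-\varepsilon})$ for every $\varepsilon>0$. Afshani \cite{A} reduced the loss from $n^\varepsilon$ to $2^{O(\sqrt{\log n})}$. Afshani and Cheng \cite{AC} then proved that query time $Q+O(k)$ requires
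\[
Q=\Omega\big((n^2/S)^{1-1/d}\big).
\]
This is tight for linear space, although for $d\ge3$ the earlier bounds are stronger when $S/n$ is polynomially large. Their proof is the simplest previous one we know of.

\paragraph{What is new.}
We give a simpler, self-contained proof of the Afshani--Cheng theorem, in a stronger form. Throughout, $N=n^{1/d}$ and distances are in the maximum norm. Call a set of $n$ points \emph{spread} if it lies in $[0,N)^d$ and its points are at distance at least $1$ from each other. Spread sets exist for every $n$: take any $n$ of the $\lceil N\rceil^d$ integer points of this cube.

\begin{theorem}\label{main}
Let $P$ be any spread set of $n$ points. Suppose a structure of size $S$ for $P$ answers every simplex query in time at most $Q+Ck$, where $Q\ge1$, $C$ is a positive integer, and $k$ is the output size. Then
\[
Q\ \ge\ c\,(n^2/S)^{1-1/d},
\]
where $c>0$ depends only on $d$ and $C$.
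\end{theorem}

Section~\ref{proof} is the entire proof, and Section~\ref{compare} compares it with that of \cite{AC}. Section~\ref{semi} is a separate application of the same idea to the semigroup model.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $L=2C+2$. Say that two distinct points of $P$ form a \emph{link} if some node reaches a copy of each by following fewer than $L$ pointers. A node reaches fewer than $2^L$ nodes in this way, so there are at most $E:=4^LS$ links. Every point is stored somewhere, so $E\ge n$.

\paragraph{Step 1: unlinked points are expensive.}
\emph{A query whose output includes $t$ pairwise unlinked points visits at least $L(t-1)$ nodes.}

For each of the $t$ points, take a simple directed path of visited nodes from the root to a copy of that point. Keep its last $L$ nodes, or the whole path if it is shorter. These $t$ tails are disjoint, since a common node would link two of the points. At most one tail contains the root, and each of the others has exactly $L$ nodes.

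\paragraph{Step 2: a random slicing leaves few links uncut.}
Let $\lambda=24(E/n)^{1-1/d}$, and choose $u$ uniformly from $(0,\lambda)^d$. The $M=\lceil d\lambda N\rceil\le 2d\lambda N$ slabs
\begin{equation}\label{slabs}
\{x\in\R^d:\ i\le u\cdot x<i+1\},\qquad i=0,\dots,M-1,
\end{equation}
partition $P$. Two points $p,q$ at distance $\rho$ share a slab with probability at most $2/(\lambda\rho)$. Indeed, take a coordinate in which they differ by $\rho$, and fix all other coordinates of $u$. Then $|u\cdot(p-q)|<1$ confines the remaining coordinate to an interval of length $2/\rho$.

Let $1\le\rho_1\le\rho_2\le\cdots$ be the lengths of the links. Open unit cubes centred at the points of $P$ are disjoint, so at most $(3\rho_j)^d$ points lie within distance $\rho_j$ of any given point. Hence $j\le n(3\rho_j)^d$. The expected number of \emph{uncut} links, those with both ends in one slab, is therefore at most
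\[
\sum_j\frac{2}{\lambda\rho_j}
\ \le\ \frac{6N}{\lambda}\sum_{j=1}^{E}j^{-1/d}
\ \le\ \frac{12NE^{1-1/d}}{\lambda}\ =\ \frac n2 .
\]
Fix a $u$ with at most $n/2$ uncut links, and mark one end of each. At least $n/2$ points are unmarked, and the unmarked points in any one slab are pairwise unlinked.

\paragraph{Step 3: query every slab.}
The points of $P$ in a slab are the output of a simplex query.\footnote{Choose an apex $z\notin P$ on the hyperplane $u\cdot x=i+1$. Project the points of $P$ in the slab from $z$ onto the hyperplane $u\cdot x=i$, and choose a base there that contains the projections. The resulting $d$-simplex contains these points and, apart from $z$, lies in the slab.} These $M$ queries output $n$ points in all, so their total time is at most $MQ+Cn$. By Step~1, applied to the unmarked points of each slab, their total time is at least
\[
L(n/2-M)=Cn+n-LM .
\]
Comparing the two bounds gives
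\[
Q+L\ \ge\ \frac nM\ \ge\ \frac{n}{2d\lambda N}
\ =\ \frac1{48d}\Big(\frac{n^2}{4^LS}\Big)^{1-1/d}.
\]
Since $Q+L\le(L+1)Q$, the theorem follows. \qed

\section{Comparison and credit}\label{compare}

The proof in \cite{AC} has three ingredients, and we need none of them.

\begin{enumerate}
\item It quotes the theorem of Chazelle and Rosenberg \cite{C90,CR}, which turns a large family of queries with large outputs and small common intersections into a space bound. Here the whole analysis of the pointer machine is the count of links and the disjoint tails of Step~1.

\item It uses a point--hyperplane configuration of Pat\'akov\'a and Sharir \cite{PS}. The side lengths of the grid and the ranges of the coefficients are tuned to $Q$. One must round these parameters, count the hyperplanes, check that each contains at least $Q$ points, and treat large $Q$ separately. Here there is no configuration to design. We never bound the output of an individual query, because parallel slabs partition $P$ and their output sizes sum to $n$.

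\item It proves that the incidence graph contains no $K_{2,\beta}$ for a suitable $\beta$. Here the only facts used about pairs of points are that few pairs are close together and that distant pairs are easy to separate.
\end{enumerate}

The simpler proof also gives a single point set that is hard for all values of $S$ and $Q$. This set can be taken in general position: dilate the integer example slightly and perturb it. The queries are full-dimensional simplices, whereas those of \cite{AC} lie in hyperplanes containing many input points.

Several ideas are inherited. The principle that fast reporting forces output points to be close in memory is due to Chazelle \cite{C90}. Afshani and Cheng \cite{AC} saw that pairs of points suffice for this trade-off. Slabs are the hard queries in \cite{C89,CR,A}, where they are combined with random point sets and volume estimates related to Heilbronn's problem. The collision estimate in Step~2 is of the kind familiar from hashing by random projection \cite{DIIM}, and the marking is the standard deletion method.

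\section{The same slicing in the semigroup model}\label{semi}

In the semigroup model \cite{C89}, the points carry weights from a faithful commutative semigroup, and a query asks for the total weight in a simplex. We need only the following standard description of the model. A structure of size $S$ stores sums over $S$ subsets of $P$, called \emph{generators}. A query must write the set of points in the simplex as a union of generators, and its time is the number of generators used. Every single point is the answer to some query, so $S\ge n$.

Chazelle \cite{C89} proved query time lower bounds of $\Omega(n/\sqrt S)$ for $d=2$ and $\Omega(n/(S^{1/d}\log n))$ for $d\ge3$. Afshani and Cheng \cite[Section~4]{AC} ask for a tight bound for linear space, and note that their construction does not give one. For $S=O(n)$, the next theorem gives $\Omega(n^{1-1/d})$, matching the upper bound of \cite{M,Chan}. To our knowledge this is new for $d\ge3$.

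\begin{theorem}
Let $P$ be any set of $n$ integer points in $[0,N)^d$. For every semigroup structure of size $S$ for $P$, some simplex query takes time at least $n^{2-1/d}/(48dS)$.
\end{theorem}

\begin{proof}
Use the random slabs \eqref{slabs}, now with $\lambda=12S/n\ge12$. We claim that every $G\subseteq P$ with $|G|\ge2$ satisfies
\begin{equation}\label{gen}
\Pr[G\text{ lies in one slab}]\ \le\ \frac{6}{\lambda|G|}.
\end{equation}

Fix $p\in G$, let $V=G-p$, and let $r\ge1$ be the dimension of the linear span of $V$. Choose $r$ coordinates such that the projection $\pi$ onto them is injective on this span. Choose $v_1,\dots,v_r\in V$ to maximise $D=|\det(\pi v_1,\dots,\pi v_r)|$, which is then a positive integer. By Cramer's rule, every point of $\pi V$ has the form $\sum_i t_i\,\pi v_i$ with all $|t_i|\le1$. The lattice generated by the $\pi v_i$ has $D$ cosets in $\Z^r$, and each coset contains at most $3^r$ points of this form. Hence $|G|\le3^rD$.

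If $G$ lies in one slab, then $|u\cdot v_i|<1$ for all $i$. Once the other $d-r$ coordinates of $u$ are fixed, these inequalities confine $\pi u$ to a parallelepiped of volume $2^r/D$. So the probability is at most $(2/\lambda)^r/D\le(6/\lambda)^r/|G|$. Since $\lambda\ge6$, this proves \eqref{gen}.

By \eqref{gen}, the generators that have at least two points and lie in one slab have expected total size at most $6S/\lambda=n/2$. Fix a $u$ for which this total is at most $n/2$, and query all $M$ slabs. At least $n/2$ points must then be supplied by singleton generators. So one of the queries takes time at least
\[
\frac{n}{2M}\ \ge\ \frac{n}{4d\lambda N}\ =\ \frac{n^{2-1/d}}{48dS}. \qedhere
\]
\end{proof}

\end{document}
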